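# Affine partitions: a uniform bijection, its exact range among Coxeter groups, and a straightening law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Billey and Mitchell gave a bijection between affine Grassmannian elements and colored partitions, proved type by type and partly by computer. They asked for a type-independent proof of the monotonicity behind it, and to what extent it holds for all Coxeter groups. We answer both questions, and we also determine all Coxeter groups for which the bijection holds. In the affine case we prove a more general theorem, with one partition model for each minuscule or quasi-minuscule coweight. Each model gives a standard monomial basis and a quadratic presentation of the integral homology ring of the affine Grassmannian.

## 1. Introduction

### 1.1. The problem and previous results

Let $(W,S)$ be an irreducible Coxeter system of finite rank, and let $s\in S$. Put $I=S\setminus\{s\}$, let $N$ be the set of neighbors of $s$ in the Coxeter graph, and put $J=I\setminus N$. Write $W^I$ and $W_I^J$ for the minimal length representatives of $W/W_I$ and $W_I/W_J$. On group elements, $\le$ denotes left weak order. A product is *reduced* if lengths add.

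A *segment* is an element $us$ with $u\in W_I^J$, that is, an element of $W^I\cap W_Is$. If $1\ne w\in W^I$, the parabolic decomposition of $ws$ gives a unique reduced factorization $w=w'\sigma$ with $w'\in W^I$ and $\sigma$ a segment. Iterating, we obtain
$$w=\sigma_r\cdots\sigma_1,\qquad \pi(w):=(\sigma_1,\dots,\sigma_r).$$
Write $\sigma\to\sigma'$, and call the pair *allowed*, if $\sigma'\sigma$ is reduced and lies in $W^I$. Consecutive terms of $\pi(w)$ are allowed. Regard a segment $\sigma$ as a colored part of size $\ell(\sigma)$, and consider two statements.

* **(M)** If $\sigma\to\sigma'$, then $\sigma'\le\sigma$.
* **(P)** For some total order on segments refining length, $\pi$ is a bijection from $W^I$ onto the weakly decreasing finite sequences of segments whose consecutive terms are allowed.

The main theorem of Billey and Mitchell [BM] is (P) for $s=s_0$ in affine types $A,C,E,F,G$, together with a variant using shorter, twisted segments in types $B,D$. They check (M) by inspection. They prove surjectivity using cores in type $A$, and otherwise by comparison with Bott's formula, using a computer for $E_6,E_7,E_8,F_4$. In [BM, §3] they ask for a type-independent proof of (M), and "to what extent this statement holds for all Coxeter groups".

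In types $B,C,D$ these partitions go back to Bousquet-Mélou–Eriksson, Eriksson–Eriksson and Reiner (see [BM]), and they remain the models in current use [BIS]. Type $A$ also has the model of bounded partitions [LM].

### 1.2. New results

We write $(X_n,i)$ for the diagram $X_n$ with $s=s_i$, up to diagram isomorphism. Nodes are numbered as in [Bou]. In $H_3$ and $H_4$ they are numbered along the path, with the edge labelled 5 last.

**Theorem A.** *Statement (P) holds if and only if $(W,s)$ is one of the following:*

1. *an affine Weyl group with a special node (an image of $s_0$ under a diagram automorphism);*
2. *a finite minuscule pair: $(A_n,k)$, $(B_n,1)$, $(B_n,n)$, $(D_n,1)$, $(D_n,n)$, $(E_6,1)$ or $(E_7,7)$;*
3. *$(H_3,1)$.*

*Statement (M) holds if and only if $(W,s)$ is one of these or one of*

4. *$(I_2(m),1)$ with $5\le m<\infty$, $(F_4,1)$, $(H_4,1)$, $(E_8,8)$.*

In particular, the untwisted factorization does work in affine types $B$ and $D$. This corrects a remark in §3 of the arXiv version of [BM].

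For the next two theorems, let $\Phi$ be an irreducible reduced crystallographic root system with highest root $\theta$, coroot lattice $Q^\vee$ and coweight lattice $P^\vee$. Let $W=Q^\vee\rtimes W_I$ be its affine Weyl group, let $s=s_0$, and let $A$ be the open fundamental alcove.

The map $w\mapsto A_w:=w^{-1}A$ identifies $W^I$ with the set of dominant alcoves. For $\alpha>0$ let $k_\alpha(w)=\lfloor\alpha(p)\rfloor$, $p\in A_w$, be Shi's coordinates. Counting separating hyperplanes gives
$$\ell(w)=\sum_{\alpha>0}k_\alpha(w),\qquad v\le w\iff k_\alpha(v)\le k_\alpha(w)\ \text{ for all }\alpha>0 .$$

Let $\mu$ be a minuscule fundamental coweight or the quasi-minuscule coweight $\theta^\vee$. A *part* is an element $\sigma\in W^I\setminus\{1\}$ such that $\mu$ is a vertex of $A_\sigma$. Then $A_\sigma=\mu+u^{-1}A$ for a unique $u\in W_I$, and we put $\nu_\sigma=u\mu$. For parts $\sigma,\sigma'$ define
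$$\sigma\to_\mu\sigma'\iff \gamma(\nu_\sigma)\ge0\ \text{ for every root }\gamma>0\text{ with }k_\gamma(\sigma')>0 .$$
A *$\mu$-partition* is a sequence of parts $\sigma_1\to_\mu\cdots\to_\mu\sigma_r$, with $r\ge 0$. Its *size* is $\sum\ell(\sigma_i)$.

Let $\tau$ be the unique element of $t_\mu W\subset P^\vee\rtimes W_I$ with $\tau A=A$. Then $\phi(w)=\tau w\tau^{-1}$ is a diagram automorphism. Let $G$ be the adjoint complex group with root system $\Phi$. Let $Y_k$ be the closure of the $G[[t]]$-orbit of $t^{-k\mu}$ in its affine Grassmannian $\mathrm{Gr}$.

**Theorem B.**

* **(a)** *The map $(\sigma_1,\dots,\sigma_r)\mapsto\phi^{r-1}(\sigma_r)\cdots\phi(\sigma_2)\,\sigma_1$ is a bijection from $\mu$-partitions onto $W^I$, taking size to length.*
* **(b)** *Deleting the first part lowers the corresponding element in left weak order. Moreover, $\sigma\to_\mu\sigma'$ implies $\sigma'\le\sigma$.*
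* **(c)** *An element $w$ has at most $k$ parts if and only if the Schubert cell of $\tau^{-k}w$ lies in $Y_k$. Thus the $\mu$-partitions of size $d$ with at most $k$ parts are counted by the Betti number $b_{2d}(Y_k)$.*
* **(d)** *For $\mu=\theta^\vee$, the parts are the segments, $\to_\mu$ is $\to$, and the inverse bijection is $\pi$.*

The proof uses neither the classification of root systems, nor Bott's formula, nor a computer.

The models of [BM] are the cases $\mu=\theta^\vee$ in types $A,C,E,F,G$ and $\mu=\omega_1^\vee$ in types $B,D$. Bounded partitions correspond to the end nodes of $A_n$. Apart from low rank coincidences, the remaining models are new to my knowledge. They come from the interior nodes of $A_n$, from $\omega_n^\vee$ in $C_n$, from the spin nodes of $D_n$, from the minuscule nodes of $E_6,E_7$, and from $\theta^\vee$ in $B_n,D_n$. In types $E_6$ and $E_7$ they need only 26 and 55 colored parts, instead of 72 and 126.

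*Example.* For $\mu=\omega_k^\vee$ in type $A_{n-1}$, parts correspond to Young diagrams $\kappa\subsetneq k\times(n-k)$, with size $k(n-k)-|\kappa|$. The relation $\kappa\to_\mu\kappa'$ says that $\kappa'$ contains the smallest rectangle containing $\kappa$. By (a) and Bott's formula, these sequences have generating function $\prod_{i=1}^{n-1}(1-q^i)^{-1}$ for every $k$.

Let $K$ be the simply connected compact group with root system $\Phi$. The Pontryagin ring $H_*(\Omega K;\mathbb Z)$ has a Schubert basis $\{\xi_w:w\in W^I\}$. Let $F_k$ be the span of the $\xi_w$ for which $w$ has at most $k$ parts. Fix a total order $\prec$ refining length on the set consisting of the parts and the identity $1$. Order $\mu$-partitions lexicographically, padding them with $1$'s.

**Theorem C.**

* **(a)** *If $w$ has $\mu$-partition $(\sigma_1,\dots,\sigma_r)$, then*
$$\xi_{\sigma_1}\cdots\xi_{\sigma_r}=\xi_w+\sum_v c_v\xi_v,\qquad c_v\in\mathbb Z,$$
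*where each $v$ has a lexicographically larger $\mu$-partition with at most $r$ parts. The monomials of this form with $r\le k$ are a $\mathbb Z$-basis of $F_k$.*
* **(b)** *The ring $\bigoplus_kF_kz^k$ is generated by the elements $x_\sigma=\xi_\sigma z$, where $\sigma$ is a part or $1$. Its ideal of relations has a Gröbner basis consisting of one quadric*
$$x_\sigma x_{\sigma'}-\sum_{\rho\succ\sigma}c_{\rho\rho'}\,x_\rho x_{\rho'}\qquad(\rho\to_\mu\rho'\text{ or }\rho'=1;\ \ c_{\rho\rho'}\in\mathbb Z)$$
*for each pair of parts $\sigma\succeq\sigma'$ with $\sigma\not\to_\mu\sigma'$. Hence this ring is Koszul over every field. Setting $x_1=1$ gives a presentation of $H_*(\Omega K;\mathbb Z)$.*

Littig and Mitchell [LiM] proved that the classes of the segments generate $H_*(\Omega K;\mathbb Z)$. For bounded partitions, C(a) is the unitriangularity between complete symmetric functions and $k$-Schur functions [LM, La], on which our statement is modelled. Related results for special classes in types $B,C,D$ come from the Pieri rules of [LSS, Po]. Theorem C supplies a basis and all relations, for every type and every $\mu$.

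Standard facts on Coxeter groups and root systems are taken from [BB, Bou].

## 2. Proof of Theorem B

We have $\alpha(\mu)\in\{0,1\}$ for positive roots $\alpha\ne\theta$, and $\theta(\mu)\in\{1,2\}$. Also $\theta>1$ on every dominant alcove other than $A$. Therefore
$$\alpha(p)>\alpha(\mu)-1\qquad(\alpha>0,\ p\in A_w,\ 1\ne w\in W^I).\tag{1}$$

### 2.1. Head and tail

Let $1\ne w\in W^I$. There is a unique $u\in W_I$ for which the alcove $u(A_w-\mu)$ is dominant. Define the *tail* $w^-$ and the *head* $h(w)$ by
$$A_{w^-}=u(A_w-\mu),\qquad A_{h(w)}=\mu+u^{-1}A .$$
For $\alpha>0$ there are two possibilities.

* If $u\alpha>0$, then $k_\alpha(w)\ge\alpha(\mu)$. Here $k_\alpha(h(w))=\alpha(\mu)$ and $k_{u\alpha}(w^-)=k_\alpha(w)-\alpha(\mu)$.
* If $u\alpha<0$, then $\alpha(\mu)-1<\alpha<\alpha(\mu)$ on $A_w$, by (1). Here $k_\alpha(h(w))=k_\alpha(w)=\alpha(\mu)-1$ and $k_{-u\alpha}(w^-)=0$.

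Consequently
$$k_\alpha(h(w))=\min\{k_\alpha(w),\alpha(\mu)\},\qquad \ell(w)=\ell(w^-)+\ell(h(w)).\tag{2}$$
So $A_{h(w)}$ is dominant and different from $A$, which means that $h(w)$ is a part. The map $h$ preserves order. For a part $\sigma$ we have $h(\sigma)=\sigma$ and $\sigma^-=1$.

The map $t_\mu u^{-1}$ sends $A$ to $A_{h(w)}$, so it equals $h(w)^{-1}\tau$. It also sends $A_{w^-}$ to $A_w$. Hence
$$w=\phi(w^-)\,h(w).\tag{3}$$

For $y\in W^I$ put $D(y)=\{\gamma>0:k_\gamma(y)>0\}$. Since $A_y$ is dominant, this is an upper set in the root poset.

**Lemma 1.** *Let $\sigma$ be a part and $y\in W^I$. There is $w\ne1$ in $W^I$ with $h(w)=\sigma$ and $w^-=y$ if and only if $\gamma(\nu_\sigma)\ge0$ for all $\gamma\in D(y)$.*

*Proof.* Write $A_\sigma=\mu+u^{-1}A$. Suppose $w$ exists, and let $\gamma>0$ satisfy $\gamma(u\mu)<0$. Then $\alpha=-u^{-1}\gamma$ has $\alpha(\mu)>0$. So $\alpha>0$ and $u\alpha<0$, and the second case above gives $k_\gamma(y)=0$.

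Conversely, assume the condition, and consider the alcove $X=\mu+u^{-1}A_y$. Let $\alpha>0$. If $u\alpha>0$, then $\alpha>\alpha(\mu)=k_\alpha(\sigma)$ on $X$. If $u\alpha<0$, then $\alpha(\mu)-1=k_\alpha(\sigma)\ge0$, so $\gamma=-u\alpha$ satisfies $\gamma(\nu_\sigma)<0$. Thus $\gamma<1$ on $A_y$, and again $\alpha>k_\alpha(\sigma)$ on $X$. Therefore $X$ is dominant and different from $A$. Its head and tail are $\sigma$ and $y$. ∎

### 2.2. Locality

The next lemma shows that the condition in Lemma 1 depends only on the head of $y$.

**Lemma 2.** *Let $\nu\in W_I\mu$, and let $\gamma$ be a positive root with $\gamma(\nu)<0$. Then there is a root $\gamma'\ge\gamma$ with $\gamma'(\nu)<0$ and $\gamma'(\mu)>0$.*

*Proof.* Suppose first that $\mu=\omega_k^\vee$ is minuscule. Write $\nu=u\mu$ with $u$ of minimal length, so that $u\alpha_i>0$ for the simple roots $\alpha_i\ne\alpha_k$. Take $\gamma'=-u\alpha_k$. Then $\gamma'(\nu)=-1$.

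The root $-u^{-1}\gamma$ takes the value $1$ on $\mu$, so it equals $\alpha_k+\sum_{i\ne k}n_i\alpha_i$ with $n_i\ge0$. Hence $\gamma'-\gamma=\sum n_i\,u\alpha_i\ge0$.

Finally, $\nu\ne\mu$, so $u^{-1}\mu\neq\mu$ and $u^{-1}\mu$ is not dominant. Since $\alpha_i(u^{-1}\mu)\ge0$ for $i\ne k$, we must have $\alpha_k(u^{-1}\mu)<0$. This says $\gamma'(\mu)>0$.

Now let $\mu=\theta^\vee$, and normalize $(\theta,\theta)=2$. Write $\nu=-\beta^\vee$ with $\beta$ a long root. We are given $(\gamma,\beta)>0$, and we seek $\gamma'\ge\gamma$ pairing positively with both $\beta$ and $\theta$. If $(\gamma,\theta)>0$, take $\gamma'=\gamma$. If $(\beta,\theta)>0$, take $\gamma'=\theta$. So assume $(\gamma,\theta)=0$ and $(\beta,\theta)\le0$.

It suffices to find a root $\delta$ with
$$(\delta,\theta)>0,\qquad(\delta,\beta)>0,\qquad(\delta,\gamma)>0 .$$
Indeed, $\delta-\gamma$ is then a root. It pairs positively with $\theta$, so it is positive, and $\gamma'=\delta$ works.

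If $(\beta,\theta)<0$, then $\beta\ne-\theta$ because $(\gamma,\beta)\ne0$. So $(\beta,\theta)=-1$, and $\delta=\beta+\theta$ works.

Suppose $(\beta,\theta)=0$. The span of the roots not orthogonal to $\theta$ is stable under every reflection of $W_I$, so it is the whole space. Choose such a root $\delta_1$ with $(\delta_1,\beta)\ne0$. Applying $s_\theta$ and $s_\beta$ if necessary, we may assume $(\delta_1,\theta)=(\delta_1,\beta)=1$. The root
$$\delta_2=-s_\theta s_\beta\delta_1=\theta+\beta-\delta_1$$
has the same two inner products. Since $(\delta_1+\delta_2,\gamma)=(\beta,\gamma)>0$, one of $\delta_1,\delta_2$ works. ∎

**Proof of (a).** For $y\ne1$, formula (2) gives $D(h(y))=\{\gamma\in D(y):\gamma(\mu)>0\}$. Since $D(y)$ is an upper set, Lemma 2 shows that the condition of Lemma 1 is equivalent to $\sigma\to_\mu h(y)$.

Thus $w\mapsto(h(w),w^-)$ is a bijection from $W^I\setminus\{1\}$ onto the pairs $(\sigma,y)$ with $y=1$ or $\sigma\to_\mu h(y)$. Iterating, and using (2) and (3), proves (a). ∎

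**Proof of (d).** Here $\phi$ is the identity and $\theta^\vee=s_0(0)$. So $\theta^\vee$ is a vertex of $\sigma^{-1}A$ exactly when $\sigma\in W_Is_0$, and parts are segments. By uniqueness, (3) is the factorization defining $\pi$. Each of $\sigma\to\sigma'$ and $\sigma\to_\mu\sigma'$ now says that $(\sigma,\sigma')$ lies in the image of $\pi$. ∎

### 2.3. Monotonicity

**Proof of (b).** Fix $w\ne1$, a point $p\in A_w$ and a root $\alpha>0$. For $0\le t\le1$ let $p_t$ be the dominant point in the $W_I$-orbit of $p-t\mu$. This is a continuous piecewise linear path from $A_w$ to $A_{w^-}$.

On each linear piece, $p_t=u(p-t\mu)$ for a fixed $u\in W_I$. With $\beta=-u^{-1}\alpha$ we have
$$\alpha(p_t)=t\beta(\mu)-\beta(p).$$
If this function is strictly increasing, then $\beta(\mu)>0$, so $\beta>0$. By (1), we then have $0\le\alpha(p_t)<1$ on the whole piece.

Hence $\lfloor\alpha(p_t)\rfloor$ never increases, and $k_\alpha(w^-)\le k_\alpha(w)$. This proves $w^-\le w$.

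If $\sigma\to_\mu\sigma'$, take $w$ with head $\sigma$ and tail $\sigma'$. Then $\sigma'\le w$, so $\sigma'=h(\sigma')\le h(w)=\sigma$. ∎

### 2.4. The number of parts

**Proof of (c).** Let $\Pi_k$ be the set of weights of the irreducible representation of the dual group with highest weight $k\mu$. It is $W_I$-stable and is the $k$-fold sum $\Pi_1+\dots+\Pi_1$. The dominant elements of $\Pi_1$ are $\mu$ and, if $\mu=\theta^\vee$, also $0$.

Every alcove has exactly one vertex in each coset of $Q^\vee$ in $P^\vee$. Let $\lambda_k(w)$ be the vertex of $A_w$ in $k\mu+Q^\vee$. We claim that
$$w\text{ has at most }k\text{ parts}\iff\lambda_k(w)\in\Pi_k.\tag{4}$$
For $k=0$ this holds because $A$ is the only dominant alcove with vertex $0$. For $w=1$ it holds because $\lambda_k(1)$ is zero or minuscule.

Let $w\ne1$, $k\ge1$ and $\lambda=\lambda_k(w)$. The vertex $\lambda_{k-1}(w^-)$ is $W_I$-conjugate to $\lambda-\mu$. By induction it suffices to show that $\lambda\in\Pi_k$ if and only if $\lambda-\mu\in\Pi_{k-1}$. The "if" direction is clear.

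Conversely, write $\lambda=\nu_1+\dots+\nu_k$ with $\nu_i\in\Pi_1$ and with the height of $\nu_1$ as large as possible. Suppose $\alpha(\nu_1)<0$ for a simple root $\alpha$. As $\lambda$ is dominant, $\alpha(\nu_j)>0$ for some $j$. Replacing $\nu_1,\nu_j$ by $\nu_1+\alpha^\vee,\nu_j-\alpha^\vee$ contradicts maximality. So $\nu_1$ is dominant. If $\mu=\theta^\vee$, then $\lambda\ne0$ has positive height, so $\nu_1\neq 0$ by maximality. In all cases $\nu_1=\mu$, proving (4).

The Schubert cell of $g\in P^\vee\rtimes W_I$ lies in $Y_k$ exactly when $-g(0)\in\Pi_k$. The cells of the component containing $Y_k$ are those of $g=\tau^{-k}w$ for $w\in W^I$, and they have dimension $\ell(w)$. For such $g$, the point $-g(0)$ is $W_I$-conjugate to $g^{-1}(0)=\lambda_k(w)$. So (c) follows from (4). ∎

## 3. Segments in an arbitrary Coxeter group

We return to the setting of §1.1. Statement (P) is the conjunction of the following two statements.

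* **(O)** For some total order $\preceq$ refining length, $\sigma\to\sigma'$ implies $\sigma'\preceq\sigma$.
* **(L)** Every chain $\sigma_1\to\dots\to\sigma_r$ lies in the image of $\pi$.

Also (M) implies (O). All these statements pass to connected subdiagrams containing $s$.

We use the geometric representation with $(\alpha_a,\alpha_b)=-2\cos(\pi/m_{ab})$. For $a\in N$ put $c_a=-(\alpha_s,\alpha_a)\ge1$.

For $X\subseteq S$ let $\|w\|_X$ be the least number of letters from $X$ in a word for $w$. This minimum is attained by a reduced word, and it is constant on double cosets of $W_{S\setminus X}$. If $1\ne w\in W^I$, every reduced word of $w$ ends in $s$, so $\|w\|_s=\|ws\|_s+1$. Hence $\|w\|_s$ is the number of segments of $w$.

Say that $w\in W^I$ *fits on* a segment $\sigma=us$ if $w\sigma$ is reduced and lies in $W^I$. The product $wu$ is always reduced, and $wus\alpha_a=wu\alpha_a>0$ for $a\in J$. Therefore
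$$w\text{ fits on }us\iff wu\alpha_s>0\ \text{ and }\ wus\alpha_a>0\text{ for all }a\in N.\tag{5}$$

For $v\in W_I$, let $f(v)=1-(v\alpha_s,\alpha_s)$. This is the coefficient of $\alpha_s$ in $sv\alpha_s$. For $a\in N$ we have $s\alpha_a=c_a^{-1}a\alpha_s+(c_a-c_a^{-1})\alpha_s$. So the coefficient of $\alpha_s$ in $sus\alpha_a$ is
$$c_a^{-1}f(ua)+(c_a-c_a^{-1})f(u).\tag{6}$$

**Lemma 3.**

* **(a)** *If $\|v\|_N\ge1$ then $f(v)\ge0$, and if $\|v\|_N\ge2$ then $f(v)>0$. In particular, the stabilizer of $\alpha_s$ in $W_I$ is $W_J$.*
* **(b)** *If $u\in W_I^J$ and $\|u\|_N\ge3$, then $us\to\sigma'$ for every segment $\sigma'$.*
* **(c)** *If $w\in W^I$ and $b\notin\operatorname{supp}w$ is adjacent to $\operatorname{supp}w$, then $bw$ is reduced and lies in $W^I$.*
* **(d)** *If (M) holds and $\sigma\to\sigma'$, then every node adjacent to $\operatorname{supp}\sigma'$ lies in $\operatorname{supp}\sigma$.*

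*Proof.* (a) We may assume $v\in W_I^J$. Build $v$ from right to left along a reduced word. At a step $v_1\mapsto bv_1$, the positive root $\beta=v_1^{-1}\alpha_b$ is inverted by $bv_1\in W_I^J$. So $\beta$ is a root of $W_I$ but not of $W_J$, and $(\beta,\alpha_s)<0$. Now
$$f(bv_1)-f(v_1)=(\beta,\alpha_s)(\alpha_b,\alpha_s).$$
This is zero for $b\in J$ and positive for $b\in N$. The first step has $b\in N$, and it takes $f(1)=-1$ to $c_b^2-1\ge0$.

(b) By (a) and (6), the roots $su\alpha_s$ and $sus\alpha_a$ for $a\in N$ have positive $\alpha_s$-coefficient. Elements of $W_I$ preserve this coefficient. So (5) holds for every segment $w=u's$.

(c) Part (a), with $b$ in the role of $s$, gives $w\alpha_b\ne\alpha_b$. For $a\ne b$ the root $w\alpha_a$ does not involve $\alpha_b$. So for $a\in I$ the positive root $w\alpha_a$ differs from $\alpha_b$, and $bw\alpha_a>0$. The product is reduced because $b\notin\operatorname{supp}w$.

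(d) By (M), $\operatorname{supp}\sigma'\subseteq\operatorname{supp}\sigma$. Suppose $b\notin\operatorname{supp}\sigma$ is adjacent to $\operatorname{supp}\sigma'$. By (c), $b\sigma'$ is a segment and $\sigma\to b\sigma'$. But $b\sigma'\not\le\sigma$. ∎

**Lemma 4.** *Suppose $N=\{t\}$. Let $\sigma=us$ be a segment, and let $1\ne w\in W^I$ have first segment $u's$.*

* **(a)** *If $u\ne1$, then $w$ fits on $\sigma$ if and only if $w\sigma\alpha_t>0$.*
* **(b)** *Suppose $m_{st}=3$. If $\|u\|_t\le1$, then $w$ does not fit on $\sigma$. If $\|u\|_t=2$, let $u=(vt)(v_1t)$ be its factorization into segments of $(W_I,t)$. Then $w$ fits on $\sigma$ if and only if $u'v\alpha_t>0$.*

*Proof.* (a) We have $u\alpha_t<0$, so $wu\alpha_t<0$. Since $wus\alpha_t=wu\alpha_t+c_t\,wu\alpha_s$, the second condition in (5) implies the first.

(b) Since $w\alpha_s<0$, the case $u=1$ is clear. Otherwise use (a) and $\sigma\alpha_t=ut\alpha_s$. For $u=v_1t$ this root is $\alpha_s$, so $w$ does not fit. For $u=vtv_1t$ it is $vt\alpha_s=sv\alpha_t$. Writing $w=w''u's$ with $w''\in W^I$, we get $w\sigma\alpha_t=w''u'v\alpha_t$. This has the sign of $u'v\alpha_t$. ∎

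**Lemma 5.** *If $W$ is infinite, then some $w\in W^I$ has at least three segments.*

*Proof.* We use induction on the rank. If $W_I$ is finite, there are finitely many segments and the claim is clear.

Suppose $s$ lies on a cycle of the Coxeter graph. The word going three times around the cycle and ending in $s$ admits no braid or commutation move. By Tits' theorem it is the unique reduced word of its element, which proves the claim.

Otherwise, restrict to $s$ and one infinite component of $I$. We may thus assume that $N=\{t\}$ and that $W_I$ is infinite and irreducible. By induction, and by deleting segments, there are $u_2,u_3\in W_I^J$ with $\|u_i\|_t=i$. Put $\sigma=u_3s$. By Lemma 3(b), both elements $w_i=u_is\,\sigma$ lie in $W^I$.

The positive roots $w_2\alpha_t$ and $w_3\alpha_t$ cannot both equal $\alpha_s$. If they did, $u_3u_2^{-1}$ would fix $\alpha_s$ and so lie in $W_J$, contradicting $\|u_2\|_t\ne\|u_3\|_t$. So we can choose $i$ with $sw_i\alpha_t>0$.

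By (6) and Lemma 3(a), $su_is\alpha_t\ne-\alpha_s$. Since $u_is\alpha_t>0$, it follows that $su_is\alpha_t>0$. By Lemma 4(a), $s$ fits on $u_is$, and then $su_is$ fits on $\sigma$. Hence $s\cdot u_is\cdot\sigma$ has three segments. ∎

**Proposition 6.** *If (O) holds, then $W$ is finite or affine.*

*Proof.* We use two known facts about an infinite irreducible Coxeter group of finite rank. Its proper standard parabolic subgroups have infinite index [De]. If it is not affine, it has exponential growth [dlH].

Suppose $I$ has a component $C$ with $W_C$ infinite, and choose $t\in C\cap N$. The set $W_C^{C\setminus\{t\}}\subseteq W_I^J$ is infinite, so there are arbitrarily long segments. By Lemma 5 this set contains some $u$ with $\|u\|_N\ge3$. Lemma 3(b) now contradicts (O).

So $W_I$ is finite, and there are finitely many segments. By (O), an element of $W^I$ is determined by the multiset of its segments. Hence $W$ has polynomial growth, and it is finite or affine. ∎

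## 4. Proof of Theorem A

### 4.1. Cases 1–3 satisfy (M) and (P)

Case 1 follows from Theorem B with $\mu=\theta^\vee$. Every pair in case 2 is a pointed subdiagram of a pair in case 1. For $(B_n,n)$ use $\widetilde C_n$, and otherwise use the affine diagram of the same type.

For $(H_3,1)$ the segments form the chain
$$\eta_1=s_1,\quad\eta_2=s_2s_1,\quad\eta_3=s_3s_2s_1,\quad\eta_4=s_2s_3s_2s_1,\quad\eta_5=s_3s_2s_3s_2s_1 .$$
Lemma 4(b) applies to all of them. Whether $w$ fits on a segment therefore depends only on the first segment of $w$, which gives (L).

For $\eta_4$ we have $v=1$. For $\eta_5$ we have $v=s_3$, and the only element of $W_I^J$ inverting $s_3\alpha_2$ is $s_3s_2s_3s_2$. So the allowed pairs are
$$\eta_4\to\eta_1,\qquad \eta_5\to\eta_j\quad(1\le j\le4).\tag{7}$$
This gives (M), and hence (P).

### 4.2. Top elements

For finite $W$, call the maximum $w_0w_{0,I}$ of $W^I$ the *top* element. It inverts every positive root that is not a root of $W_I$. Its only left descent is $s^*=w_0sw_0$, so $W^I$ has a unique coatom.

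For a minuscule pair, choose the root system in which the weight $\omega_s$ is minuscule. As a reduced word of $w\in W^I$ is applied to $\omega_s$, each letter $a$ subtracts $\alpha_a$. So $\|w\|_s$ is the coefficient of $\alpha_s$ in $\omega_s-w\omega_s$. For the top element this vector is $\omega_s+\omega_{s^*}$.

This calculation, together with (7) and the evident dihedral case, shows that the top element has

* two segments for $(B_n,1)$ with $n\ge2$, $(D_n,1)$ with $n\ge3$, $(D_5,5)$, $(E_6,1)$ and $(I_2(5),1)$;
* three segments for $(A_5,3)$, $(D_6,6)$, $(B_3,3)$, $(E_7,7)$ and $(H_3,1)$.

Here $(D_3,1)=(A_3,2)$. In the second list every other element has at most two segments. For the minuscule pairs this is because $s^*=s$, and for $H_3$ it follows from (7).

### 4.3. Case 4 satisfies (M)

In a dihedral group the segments are $s<ts$, and no segment may follow $s$. So (M) holds.

For $(F_4,1)$, $(H_4,1)$ and $(E_8,8)$ we have $N=\{t\}$ and $m_{st}=3$. The pair $(W_I,t)$ is $(B_3,3)$, $(H_3,1)$ and $(E_7,7)$ respectively. We use the numbering of these smaller diagrams.

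Suppose $us\to u's$. We must show $u'\le u$. This is clear if $u$ is the top element of $W_I^J$. Otherwise §4.2 and Lemma 4(b) give
$$u=(vt)(v_1t),\qquad u'\gamma>0,\quad\text{where }\gamma=v\alpha_t .$$
If $v=1$, then $u'=1$. If $u$ is the coatom, then $u'\le u$, because the top element inverts $\gamma$. So assume that $v\ne1$ and that $u$ is not the coatom.

**$F_4$.** The two-segment elements for $(B_3,3)$ have segment lengths $(2,1)$, $(3,1)$ and $(3,2)$. No case remains.

**$H_4$.** By (7), $u=\eta_2\eta_5$ or $u=\eta_3\eta_5$. Correspondingly, $\gamma=s_1\alpha_2$ or $\gamma=s_1s_3\alpha_2$. Both roots are inverted by $\eta_5$, so $u'\not\ge\eta_5$. By (7) again,
$$u'\le\eta_1\eta_4<s_3\eta_1\eta_4=\eta_1\eta_5\le u .$$

**$E_8$.** Let $R$ be the poset of the 27 roots of $E_7$ with $\alpha_7$-coefficient 1. We write roots as strings of coefficients. The following facts can be read from the table of roots in [Bou, Plate VI].

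* The roots in $R$ of height at most 4 or at least 14 are comparable with every root in $R$.
* Every root in $R$ of height at least 7 lies above both roots in $R$ of height 5, namely $0011111$ and $0101111$.
* Every root in $R$ of height at most 6 lies below $1112221$.
* The subposet $R_2$ of roots with $\alpha_6$-coefficient 2 is displayed below. The pair in braces consists of all roots in $R$ of height 13.

$$\begin{gathered}0112221<1112221<1122221<1123221<\{1223221,\ 1123321\}\\<1223321<1224321<1234321<2234321.\end{gathered}$$

For $x\in W_I^J$, the set $\operatorname{Inv}(x)=\{\beta>0:x\beta<0\}$ is a lower set of $R$, because $x$ keeps the simple roots of $W_J$ positive. Weak order is inclusion of these sets.

Put $j=\ell(vt)$. The root $\gamma=\omega_7-vt\,\omega_7$ has height $j$. Moreover,
$$\operatorname{Inv}(u)=\{\alpha_7\}\ \sqcup\ t\operatorname{Inv}(v_1)\ \sqcup\ tv_1^{-1}\operatorname{Inv}(vt).$$
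A root $\beta\in R$ lies in $R_2$ exactly when $t\beta\in R$. Hence $\operatorname{Inv}(u)\cap R_2$ is the third piece. It is a lower set of $R_2$ with exactly $j$ elements. In particular $j\le10$.

We claim that every $\beta\in R\setminus\operatorname{Inv}(u)$ satisfies $\beta\ge\gamma$.

* If $j\le4$, then $\gamma\le0112221\in\operatorname{Inv}(u)$, and $\gamma$ is comparable with $\beta$.
* If $j=5$, then $1112221\in\operatorname{Inv}(u)$, so $\beta$ has height at least 7.
* If $j\ge6$, then $\operatorname{Inv}(u)$ contains both roots of height 13, so $\beta$ has height at least 14.

The claim follows in each case. Since the lower set $\operatorname{Inv}(u')$ does not contain $\gamma$, it is contained in $\operatorname{Inv}(u)$. Thus $u'\le u$.

### 4.4. Necessity for finite groups

Consider the list
$$(B_n,2)\ (n\ge3),\qquad(D_n,2)\ (n\ge4),\qquad(H_4,2),\qquad(E_6,2),\qquad(E_7,1).\tag{8}$$
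Every finite pair outside cases 2 and 3 contains a pointed subdiagram from case 4 or from (8):

* A non-leaf node in type $B,D,E$ or $F$ gives some $(B_k,2)$ or $(D_k,2)$.
* A node on an edge labelled $m\ge5$ gives $(I_2(m),1)$.
* Node 2 of $E_n$ gives $(E_6,2)$, and node 1 of $E_7$ or $E_8$ gives $(E_7,1)$.
* The pairs that remain are $(E_8,8)$, $(F_4,1)$, $(H_4,1)$ and $(H_4,2)$.

**Claim.** *For each pair in case 4 or in (8), the longest segment $\zeta$ satisfies $\zeta\to\zeta$.*

For $I_2(m)$ with $m\ge5$ this is clear. For $(B_3,2)$ we have $\zeta=s_1s_3s_2$, and the top element is the reduced product $s_2\zeta\zeta$. In the other cases $W_I$, marked at the nodes of $N$, is as follows.

| $(W,s)$ | $(W_I,N)$ |
|---|---|
| $(B_n,2)$, $n\ge4$ | $A_1\times(B_{n-2},1)$ |
| $(D_n,2)$ | $A_1\times(D_{n-2},1)$, or $A_1^3$ if $n=4$ |
| $(H_4,2)$ | $A_1\times(I_2(5),1)$ |
| $(E_6,2)$, $(E_7,1)$ | $(A_5,3)$, $(D_6,6)$ |
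| $(F_4,1)$, $(H_4,1)$, $(E_8,8)$ | $(B_3,3)$, $(H_3,1)$, $(E_7,7)$ |

By §4.2, the longest $u\in W_I^J$ has $\|u\|_N=3$. Lemma 3(b) proves the claim.

All these pairs therefore have arbitrarily long allowed chains. Since $W$ is finite, (L) fails, and so does (P).

Statement (M) fails for each pair in (8). These pairs arise from $(B_{n-1},1)$, $(D_{n-1},1)$, $(H_3,1)$, $(D_5,5)$ and $(E_6,1)$ by attaching a new node to $s^*$. In the smaller group the top element is $\sigma_r\cdots\sigma_1$ with $r\ge2$. Its only left descent $s^*$ lies in $\operatorname{supp}\sigma_r$. The new node is then adjacent to $\operatorname{supp}\sigma_r$ but is not in $\operatorname{supp}\sigma_{r-1}$, contradicting Lemma 3(d).

This proves Theorem A for finite groups.

### 4.5. Necessity for infinite groups

Suppose $W$ is infinite and satisfies (M) or (P). By Proposition 6 it is affine. Assume that $s$ is not special.

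Deleting any special node leaves a finite irreducible crystallographic pair with the same property. This pair is not in case 4. For (P) that was just shown. For (M), its longest segment $\zeta$ has full support in the finite diagram by Lemma 3(c), so $\zeta\to\zeta$ would contradict Lemma 3(d) in $W$.

So deleting any special node leaves a minuscule pair. Inspection of the affine diagrams leaves only $(\widetilde B_n,n)$ for $n\ge3$, and the middle node of $\widetilde C_2$. We treat the latter as the case $n=2$, labelling its end nodes $0,1$ and its middle node $2$.

Put $\sigma=s_1s_2\cdots s_n$ and $\sigma'=s_0s_2\cdots s_n$. The product $(s_2\cdots s_n)\sigma$ is reduced and lies in $W^I$, since it is a suffix of the top element
$$s_n(s_{n-1}s_n)\cdots(s_1\cdots s_n)$$
of $(B_n,n)$. Lemma 3(c) gives $\sigma\to\sigma'$. By symmetry $\sigma'\to\sigma$. Since $\sigma\ne\sigma'$, this contradicts (O). Theorem A is proved. ∎

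## 5. Proof of Theorem C

Identify $\mathrm{Gr}$ with the group of polynomial based loops in the adjoint form $K_{\rm ad}$ of $K$ [PS]. Its Pontryagin ring is commutative, and its identity component is homotopy equivalent to $\Omega K$. Let $T\subset K$ be a maximal torus.

The element $\tau$ is represented by a loop $t^\mu n$, where $n\in K_{\rm ad}$ normalizes the maximal torus. Left translation by this loop acts on $\mathrm{Gr}$ by $g\mapsto t^\mu ngn^{-1}$. As $K_{\rm ad}$ is connected, it acts on homology as multiplication by the invertible point class $[t^\mu]$. Similarly, conjugation by this loop acts trivially on homology.

Theorem B(c) therefore gives $H_*(Y_k)=[t^\mu]^{-k}F_k$ inside $H_*(\mathrm{Gr})$. The convolution of $Y_k$ and $Y_l$ has image $Y_{k+l}$, so loop multiplication maps $Y_k\times Y_l$ into $Y_{k+l}$. Hence
$$F_kF_l\subseteq F_{k+l}.\tag{9}$$

We use the following theorem of Peterson in its non-equivariant form; see [La] and [LS, Theorems 6.2 and 6.3]. For $y\in W^I$ and $x\in W$, let $j_y^x\in\mathbb Z$ be the coefficient of the Schubert class of $x$ in the image of $\xi_y$ under $\Omega K\to LK/T$. Then $j_y^x=\delta_{xy}$ for $x\in W^I$, and
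$$\xi_y\,\xi_v=\sum_x j_y^x\,\xi_{xv}\qquad(y,v\in W^I),\tag{10}$$
summed over those $x$ for which $xv$ is reduced and lies in $W^I$.

Conjugation by $t^\mu n$ commutes with the map $\Omega K\to LK/T$. It acts trivially on $H_*(\Omega K)$, and it permutes the Schubert classes of $LK/T$ by $\phi$. Thus
$$j_y^{\phi(x)}=j_y^x.\tag{11}$$

**Lemma 7.** *Let $\sigma$ be a part and $y\in W^I$. Every $\xi_w$ occurring in $\xi_y\xi_\sigma$ has $h(w)\ge\sigma$. If $h(w)=\sigma$, the coefficient of $\xi_w$ is $1$ when $w^-=y$ and $0$ otherwise.*

*Proof.* By (10), every $w$ that occurs satisfies $w\ge\sigma$. So $h(w)\ge h(\sigma)=\sigma$. If $h(w)=\sigma$, then $w=\phi(w^-)\sigma$ is reduced, by (2) and (3). By (10) and (11), its coefficient is
$$j_y^{\phi(w^-)}=j_y^{w^-}=\delta_{y,w^-}.\qquad∎$$

**Proof of (a).** By induction, $\xi_{\sigma_2}\cdots\xi_{\sigma_r}$ is $\xi_{w^-}$ plus lexicographically larger terms. Multiply by $\xi_{\sigma_1}$ and apply Lemma 7. The class $\xi_w$ occurs with coefficient 1. Every other term has either a larger first part, or the same first part and a larger tail. By (9), all terms have at most $r$ parts.

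The transition matrix to the Schubert basis of $F_k$ is therefore unitriangular. This gives the assertion about bases. ∎

**Proof of (b).** Generation follows from (a). Let $\sigma\succeq\sigma'$ with $\sigma\not\to_\mu\sigma'$. By Theorem B, no element has head $\sigma$ and tail $\sigma'$. By Lemma 7 and (9), $\xi_\sigma\xi_{\sigma'}$ is an integer combination of classes $\xi_w\in F_2$ with $h(w)\succ\sigma$. Inverting the unitriangular matrix in (a) gives a relation of the stated form.

Order monomials first by degree. Within a degree, declare a monomial larger if its decreasing sequence of indices is lexicographically smaller. This is a degree reverse lexicographic order. The leading term of our relation is $x_\sigma x_{\sigma'}$, with coefficient 1.

A monomial divisible by none of these leading terms has the form $x_1^a\,x_{\sigma_1}\cdots x_{\sigma_r}$ for a $\mu$-partition $(\sigma_1,\dots,\sigma_r)$. By (a), such monomials are linearly independent in $\bigoplus_kF_kz^k$. So every relation reduces to zero modulo our quadrics, and they form a Gröbner basis.

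The same argument works over any field, and an algebra with a quadratic Gröbner basis is Koszul. Finally, $x_1=z$, and the quotient by $z-1$ is $\bigcup_kF_k=H_*(\Omega K;\mathbb Z)$. ∎

## References

[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.

[BIS] K. Brahma, T. Ikeda and M. Shimozono, *Equivariant K-homology of affine Grassmannians of orthogonal groups*, arXiv:2611.34174.

[BM] S. C. Billey and S. A. Mitchell, *Affine partitions and affine Grassmannians*, Electron. J. Combin. 16(2) (2009), R18; arXiv:0803.3647.

[Bou] N. Bourbaki, *Lie Groups and Lie Algebras, Chapters 4–6*, Springer, 2002.

[De] V. V. Deodhar, *On the root system of a Coxeter group*, Comm. Algebra 10 (1982).

[dlH] P. de la Harpe, *Groupes de Coxeter infinis non affines*, Exposition. Math. 5 (1987).

[La] T. Lam, *Schubert polynomials for the affine Grassmannian*, J. Amer. Math. Soc. 21 (2008).

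[LiM] P. J. Littig and S. A. Mitchell, *Generating varieties for affine Grassmannians*, Trans. Amer. Math. Soc. 363 (2011); arXiv:0810.3266.

[LM] L. Lapointe and J. Morse, *Tableaux on k+1-cores, reduced words for affine permutations, and k-Schur expansions*, J. Combin. Theory Ser. A 112 (2005).

[LS] T. Lam and M. Shimozono, *Quantum cohomology of G/P and homology of affine Grassmannian*, Acta Math. 204 (2010); arXiv:0705.1386.

[LSS] T. Lam, A. Schilling and M. Shimozono, *Schubert polynomials for the affine Grassmannian of the symplectic group*, Math. Z. 264 (2010).

[Po] S. Pon, *Affine Stanley symmetric functions for classical types*, J. Algebraic Combin. 36 (2012).

[PS] A. Pressley and G. Segal, *Loop Groups*, Oxford University Press, 1986.
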